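\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linktocpage=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathrm{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\Usup}{(\mathrm{U}^0_{\mathrm{ev}})^W_{\mathrm{sup}}}
\newcommand{\Pred}{\Phi^+_{\mathrm{red}}}
\newcommand{\act}{\mathbin{\triangleleft}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

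\begin{document}

\title[The Harish-Chandra theorem for quantum superalgebras]{A short proof of the Harish-Chandra theorem\\ for quantum superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Wang and Ye determined the center of the quantum superalgebra $\U_q(\g)$ for every simple basic Lie superalgebra $\g\neq A(1,1)$. We give a short proof of their theorem, including the case $A(n,n)$. Central elements are built by Kac's recursion. The poles that could arise in it are controlled by viewing the singular vectors of a Verma module as twisted traces on $\U_q^+(\g)$. Rotating a word, and setting $q=1$ while the Cartan variables stay generic, are enough to find all such traces in codimension one. The proof uses no finite-dimensional representations and no Lusztig isomorphisms, and it quotes no determinant formula.
\end{abstract}

\maketitle
\tableofcontents

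\section{Introduction}

Harish-Chandra \cite{HC} described the center of the enveloping algebra of a semisimple Lie algebra through its action on highest weight modules. A central element gives a polynomial function of the highest weight, and after a shift the functions so obtained are the invariants of the Weyl group. For a basic Lie superalgebra, each isotropic root imposes one more condition \cite{Kac84,Sergeev,Gorelik}. For a quantum group, the functions are Laurent polynomials and their exponents satisfy a parity condition \cite{Rosso,Tanisaki,Joseph}. Both features appear in the theorem of Luo, Wang and Ye \cite{LWY} on quantum superalgebras, which we reprove here.

Let $\g$ be a simple basic Lie superalgebra other than $A(1,1)$. Denote its root system by $\Phi=\Phi_{\bar0}\cup\Phi_{\bar1}\subset\mathfrak h^*$, its set of isotropic roots by $\Phi_{\mathrm{iso}}$, its Weyl group by $W$ and its Weyl vector by $\rho$. Put $\langle\lambda,\alpha\rangle=2(\lambda,\alpha)/(\alpha,\alpha)$ and
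\[
\Lambda=\{\lambda\in\mathfrak h^*\mid\langle\lambda,\alpha\rangle\in\Z\text{ for all }\alpha\in\Phi_{\bar0}\}.
\]
Let $\U=\U_q(\g)=\U^-\U^0\U^+$ be the quantum superalgebra over $k=K(q^{1/2})$, where $K$ has characteristic zero and $q$ is an indeterminate. The subalgebra $\U^0$ has the basis $\{\K_\mu\}_{\mu\in\Z\Phi}$ and the automorphisms $\gamma_\lambda\colon\K_\mu\mapsto q^{(\lambda,\mu)}\K_\mu$. The free abelian group $Q$ on the simple roots grades $\U$, and the component of degree zero has a projection
\[
\pi\colon\U_0=\U^0\oplus\bigoplus_{\nu>0}\U^-_{-\nu}\U^0\U^+_\nu\longrightarrow\U^0 .
\]
The center $\cZ(\U)$ lies in $\U_0$ (Lemma \ref{injective}), and the \textit{Harish-Chandra homomorphism} $\HC$ is the restriction of $\gamma_{-\rho}\circ\pi$ to it. As in \cite{LWY}, set
\[
\Usup=\Bigg\{\sum_{\mu\in2\Lambda\cap\Z\Phi}a_\mu\K_\mu\ \Bigg|\
\begin{array}{l}
a_{w\mu}=a_\mu\ \text{ for all }w\in W,\\[2pt]
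\sum_{j\in\Z}a_{\mu+j\alpha}=0\ \text{ if }\alpha\in\Phi_{\mathrm{iso}}\text{ and }(\mu,\alpha)\neq0
\end{array}\Bigg\}.
\]

\medskip
\noindent{\bf Theorem A} (Luo--Wang--Ye){\bf.} \emph{The map $\HC$ is an algebra isomorphism from $\cZ(\U_q(\g))$ onto $\Usup$.}
\medskip

We know of two earlier approaches. In \cite{LWY}, central elements come from finite-dimensional modules by way of the Rosso form. That these elements fill out the image depends on two substantial results. One is the case-by-case description of the Grothendieck ring of $\g$ by Sergeev and Veselov \cite{SV}, and the other is Geer's theorem on deforming simple modules \cite{Geer}. Kac's character formula for typical modules is used as well.

The work closest to ours is that of Batra and Yamane \cite{BY}, who determine the centers of generalized quantum groups and apply the result to quantum superalgebras. Following Kac \cite{Kac84}, they construct a central element term by term with rational coefficients, show that the coefficients have no poles, and show that the series stops. To exclude poles they use the Shapovalov determinant formula of Heckenberger and Yamane \cite{HY} together with a detailed study of singular vectors. Both are obtained first at roots of unity, with the help of Lusztig isomorphisms, and then by a density argument. Their Cartan part is built on $Q$, so it does not carry the extra relation of type $A(n,n)$.

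We keep Kac's scheme and replace its difficult input. A singular vector of depth $\nu$ in a Verma module is a functional on $\U^+_\nu$ that vanishes on certain twisted commutators. We study the quotient $H_\nu$ by these commutators in two ways.
\begin{enumerate}
\item Moving the letters of a word once around the word shows that an explicit binomial annihilates $H_\nu$ (Lemma \ref{rotation}).
\item At $q=1$, with the Cartan variables left generic, twisted commutators are triangular for the classical PBW filtration (Lemma \ref{limit}).
\end{enumerate}
Together these determine $H_\nu$ in codimension one (Proposition \ref{key}). This one statement shows both that the image of $\HC$ lies in $\Usup$ and that Kac's recursion has no poles. About $\U$ we assume only its triangular decomposition. About $\g$ we use the list of roots, the Serre presentation, the PBW theorem and the quadratic Casimir element.

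Several ingredients are not new. The recursion, and the idea of stopping it by a degree estimate, come from \cite{Kac84,Gorelik,BY}. The description of dual Verma modules by a twisted adjoint action goes back to Joseph and Letzter; see \cite{Joseph}. Rotation of words is a known device for locating relations in Nichols algebras; see for instance \cite{Fang}. What we add is the proof of Proposition \ref{key}, and a form of the recursion that needs nothing more and also covers $A(n,n)$. The basis of the center obtained in \cite{LWY} as an application of Theorem A is not considered here.

Section \ref{prelim} fixes the setting. Section \ref{verma} finds the singular vectors of Verma modules in codimension one. Section \ref{main} proves that $\HC$ is injective, that its image lies in $\Usup$, and finally that it is onto.

\medskip
\noindent{\bf Notations and terminologies:}

Parity is written $|\cdot|$, and $[\,,]$ is the supercommutator. The center may be taken in the ordinary or in the super sense, since the proof of Lemma \ref{injective} shows that both consist of even elements. For a prime element $p$ of a unique factorization domain, a subscript $p$ denotes localization at $(p)$, the residue field is $\kappa(p)$, and $\ord_p$ is the multiplicity of $p$.

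\section{Lie superalgebras and quantum superalgebras}\label{prelim}

\subsection{Lie superalgebras}
Let $\alpha_1,\dots,\alpha_r$ be the distinguished simple roots, with $\alpha_s$ the odd one. The lattice $Q=\bigoplus_i\Z\alpha_i$ carries the usual partial order, the height $\hgt$, the parity and the form $(\,,)$, and $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$. We have $\Z\Phi=Q$ unless $\g=A(n,n)$. In that case $r=2n+1$, $s=n+1$, and $\Z\Phi$ is the lattice $Q/\Z\theta$, where
\[
\theta=\sum_{i=1}^{2n+1}\min(i,2n+2-i)\,\alpha_i=(\varepsilon_1+\dots+\varepsilon_{n+1})-(\delta_1+\dots+\delta_{n+1}).
\]
We regard positive roots as elements of $Q$, and all gradings below are by $Q$.

Let $\n$ be the positive nilpotent subalgebra of $\g$, with generators $e_i$ and root vectors $e_\beta$, $\beta\in\Phi^+$. Put $\Pred=\{\alpha\in\Phi^+\mid\alpha/2\notin\Phi^+\}$. Twice a root $\alpha$ is a root exactly when $\alpha$ is odd and non-isotropic, and then we take $e_{2\alpha}=e_\alpha^2$. If $\alpha$ is isotropic, then $e_\alpha^2=0$. So the PBW basis of $\U(\n)$ consists of the ordered monomials $\prod_{\alpha\in\Pred}e_\alpha^{m_\alpha}$ with $m_\alpha\leqslant1$ for isotropic $\alpha$. Let $P(\nu)=\dim\U(\n)_\nu$.

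\begin{lemma}\label{roots}
{\rm(i)} In both $Q$ and $\Z\Phi$, the elements of $\Pred$ are primitive and pairwise non-proportional.

{\rm(ii)} We have $\Z\Phi\subset\Lambda$, and no isotropic root lies in $2\Lambda$.
\end{lemma}

\begin{proof}
Part (i) for $Q$ and part (ii) are read off from the list of roots \cite{Kac77}; for each isotropic $\alpha$ there is an even root $\beta$ with $\langle\alpha,\beta\rangle=\pm1$. Now let $\g=A(n,n)$ with $n\geqslant2$. The $2n+2\geqslant6$ coordinates of $\theta$ are all $\pm1$, whereas two roots $\alpha,\alpha'$ involve at most four coordinates. Look at a coordinate that they do not involve. A relation $l\alpha+l'\alpha'=j\theta$ then forces $j=0$. A relation $\alpha=l\mu+j\theta$ with $\mu\in Q$ forces $l\mid j$, and hence $l=\pm1$.
\end{proof}

\subsection{Quantum superalgebras}
The superalgebra $\U$ is generated by $\E_i$, $\F_i$ of parity $|\alpha_i|$ and the group algebra $\U^0=k[\Z\Phi]$. Writing $\K_i=\K_{\alpha_i}$, the relations are
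\[
\K_\mu\E_i=q^{(\mu,\alpha_i)}\E_i\K_\mu,\qquad
\K_\mu\F_i=q^{-(\mu,\alpha_i)}\F_i\K_\mu,\qquad
[\E_i,\F_j]=\delta_{ij}\frac{\K_i-\K_i^{-1}}{q_i-q_i^{-1}},
\]
together with the ordinary and higher order quantum Serre relations \cite{Yamane94,Yamane99}. Here $q_i$ is $q$ raised to the $i$-th symmetrizing number of the Cartan matrix. For $D(2,1;a)$, the field is understood to contain the powers of $q$ that occur. Let $\widetilde\U$ be defined in the same way with $k[Q]$ in place of $k[\Z\Phi]$. Thus $\U=\widetilde\U/(\K_\theta-1)$ for $A(n,n)$, and $\U=\widetilde\U$ otherwise. We use two standard facts.
\begin{enumerate}
\item[(U1)] Multiplication gives bijections $\U^-\otimes k[Q]\otimes\U^+\to\widetilde\U$ and $\U^-\otimes\U^0\otimes\U^+\to\U$, where $\U^+$ and $\U^-$ are generated by the $\E_i$ and the $\F_i$ respectively \cite{Yamane94,Yamane99}.
\item[(U2)] The quantum Serre relations are homogeneous, and at $q=1$ they become a set of defining relations for $\n$ \cite{Zhang}.
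\end{enumerate}

Both $\cZ(\U)$ and $\Usup$ are cut out by linear equations over the field generated over $\mathbb Q$ by the relevant powers of $q$. So Theorem A holds over one extension of that field if and only if it holds over all of them. From now on we take
\[
k=\C((\hbar)),\qquad \cO=\C[[\hbar]],\qquad q^a=e^{a\hbar},
\]
and a bar denotes reduction modulo $\hbar$. Let $\U^+_\cO$ be the $\cO$-algebra generated by the $\E_i$. We also multiply each $\F_i$ by $q_i^{-1}-q_i$, so that $[\E_i,\F_j]=\delta_{ij}(\K_i^{-1}-\K_i)$.

\subsection{The pairing}
The material of this subsection is standard (compare \cite[Chapters 1, 3 and 33]{Lusztig}), and we include the short proofs. For a word $y$ in the $\F_j$ of degree $-\mu-\alpha_i$, the Leibniz rule gives
\begin{equation}\label{comm}
[\E_i,y]=r_i'(y)\K_i^{-1}-(-1)^{|\alpha_i||\mu|}\K_i\,r_i(y),
\end{equation}
where
\[
r_i(y)=\sum(-1)^{|\alpha_i||\mu''|}q^{(\alpha_i,\mu')}y'y'',\qquad
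r'_i(y)=\sum(-1)^{|\alpha_i||\mu'|}q^{(\alpha_i,\mu'')}y'y''.
\]
The sums run over the factorizations $y=y'\F_iy''$, with $y'$ and $y''$ of degrees $-\mu'$ and $-\mu''$. By \eqref{comm} and (U1), the maps $r_i$ and $r_i'$ are well defined on $\U^-$. Deleting two letters in either order shows that $r_ir_j'=r_j'r_i$.

For $y\in\U^-_{-\nu}$ and $x\in\U^+_\nu$, let $(y|x)$ be the coefficient of $\K_{-\nu}$ in $\pi(xy)$, computed in $\widetilde\U$. Then
\begin{equation}\label{adjoint}
(y\,|\,x\E_i)=(r_i'(y)\,|\,x),\qquad (y\,|\,\E_ix)=(r_i(y)\,|\,x).
\end{equation}
Indeed, induction using \eqref{comm} shows that $\pi(\U^+_\nu\U^-_{-\nu})$ involves only $\K_\eta$ with $\eta\geqslant-\nu$, and gives the first formula. The second follows from the first by induction, because $r_ir_j'=r_j'r_i$.

\begin{proposition}\label{flat}
The pairing $\U^-_{-\nu}\times\U^+_\nu\to k$ is non-degenerate, and $e_i\mapsto\E_i$ defines an isomorphism $\U(\n)\cong\U^+_\cO/\hbar\U^+_\cO$.
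\end{proposition}

\begin{proof}
The graded components of $\U^+_\cO$ are free $\cO$-modules of finite rank, and $\U(\n)$ maps onto $\U^+_\cO/\hbar\U^+_\cO$ by (U2). Hence $\dim\U^+_\nu\leqslant P(\nu)$, and likewise $\dim\U^-_{-\nu}\leqslant P(\nu)$. It remains to show that the pairing has rank at least $P(\nu)$.

Let $w$ generate the Verma module of $\widetilde\U$ with $\K_iw=q_i^{\lambda_i}w$, where $\lambda_i\in\C$. The radical $I\subset\U^-$ of the pairing is stable under all $r_i$ and $r_i'$ and vanishes in degree zero. By \eqref{comm} we get $\U^+_\nu I_{-\nu}w=0$. So the rank of the pairing is at least that of the form $(y,x)\mapsto xyw\in kw$. On words in the $\E_i$ and the original $\F_i$, this form has values in $\cO w$. It reduces to the corresponding form on the classical Verma module of highest weight $(\lambda_i)$, taken over $\mathfrak{gl}(n+1|n+1)$ if $\g=A(n,n)$. For generic $(\lambda_i)$ the Casimir element shows that this module is irreducible, so the reduced form has rank $P(\nu)$.
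\end{proof}

\section{Verma modules of quantum superalgebras}\label{verma}

\subsection{The universal Verma module}\label{universal}
Let $R$ be a second copy of $\U^0$, with basis written $t^\mu$ instead of $\K_\mu$. It is a Laurent polynomial ring and will serve as a ring of scalars. Let $M$ be the Verma module over $R$ generated by a vector $v$ with
\[
\E_iv=0,\qquad \K_\mu v=q^{-(\rho,\mu)}t^\mu v .
\]
By (U1), the map $u\mapsto uv$ is a bijection $\U^-\U^0\to M$. We say that the elements of $M_\nu=R\,\U^-_{-\nu}v$ have \textit{depth} $\nu$; on them $\K_\mu$ acts by $q^{-(\rho+\nu,\mu)}t^\mu$. A vector killed by all $\E_i$ is called \textit{singular}.

Put $N=R\otimes\U^+$. By Proposition \ref{flat}, the map $yv\mapsto(y|\,\cdot\,)$ identifies $M_\nu$ with $\operatorname{Hom}_R(N_\nu,R)$. The action of $\U^+$ on $M$ is therefore dual to an $R$-linear right action on $N$, defined by $(u\tau)(x)=\tau(x\act u)$. For $x\in N_\mu$ and $\nu=\mu+\alpha_i$, formulas \eqref{comm} and \eqref{adjoint} give
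\begin{equation}\label{action}
\begin{aligned}
x\act\E_i&=q^{(\rho,\alpha_i)}t^{-\alpha_i}\,x\E_i-(-1)^{|\alpha_i||\mu|}q^{-(\rho+\mu,\alpha_i)}t^{\alpha_i}\,\E_ix\\
&=q^{(\rho,\alpha_i)}t^{-\alpha_i}\Big(x\E_i-(-1)^{|\alpha_i||\mu|}q^{-(\nu,\alpha_i)}t^{2\alpha_i}\,\E_ix\Big).
\end{aligned}
\end{equation}
For $\nu>0$ define
\[
H_\nu=N_\nu\Big/\sum_iN_{\nu-\alpha_i}\act\E_i .
\]
For a commutative $R$-algebra $R'$, the singular vectors of depth $\nu$ in $R'\otimes_RM$ are then the elements of $\operatorname{Hom}_R(H_\nu,R')$.

Let $C$ be the quotient of $N$ by the submodule generated by $1$. Thus $C_\nu$ is the cokernel of the $R$-linear endomorphism of $N_\nu$ that sends $u\in\U^+_\nu$ to $1\act u$. Let $d_\nu\in R$ be the determinant of this endomorphism. It is the Shapovalov determinant, because $u\tau=\tau(1\act u)v$ for $u\in\U^+_\nu$ and $\tau\in M_\nu$. For a prime element $p$ of $R$, we have:
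\begin{enumerate}
\item[(C1)] The $R_p$-module $(C_\nu)_p$ has length $\ord_pd_\nu$.
\item[(C2)] The module $C_p$ is generated over $R_p\otimes\U^+$ by its components of those degrees $\mu$ for which $(H_\mu)_p\neq0$. In particular, if $p\mid d_\nu$, then $(H_\mu)_p\neq0$ for some $0<\mu\leqslant\nu$.
\end{enumerate}
The first holds because $R_p$ is a discrete valuation ring. The second follows by induction on the height from $C_0=0$ and $H_\nu=C_\nu/\sum_iC_{\nu-\alpha_i}\act\E_i$.

\begin{lemma}\label{rotation}
The element $t^{2\nu}-q^{(\nu,\nu)}$ annihilates $H_\nu$.
\end{lemma}

\begin{proof}
By \eqref{action}, a word $x\E_i$ is equal in $H_\nu$ to $(-1)^{|\alpha_i||x|}q^{-(\nu,\alpha_i)}t^{2\alpha_i}\E_ix$. Move each letter in turn from the end to the front. We return to the same word, multiplied by $q^{-(\nu,\nu)}t^{2\nu}$ and a sign. If the word has $l$ odd letters, the sign is $(-1)^{l(l-1)}=1$.
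\end{proof}

The singular vectors will turn out to be governed by the set
\[
\Sigma=\{m\alpha\mid\alpha\in\Pred,\ m\geqslant1,\text{ and }m=1\text{ if }\alpha\text{ is isotropic}\}
\]
and by the square-free binomials
\[
f_{m\alpha}=t^{2\alpha}-(-1)^{(m-1)|\alpha|}q^{m(\alpha,\alpha)}\qquad(m\alpha\in\Sigma).
\]
These are pairwise coprime, by Lemma \ref{roots}(i) and because $q^a\neq\pm1$ for $a\neq0$.

\begin{example}
For $\g=B(0,1)$ we have $\U^+=k[\E]$, with $\E$ odd of degree $\alpha$. By \eqref{action}, $\E^{m-1}\act\E$ is a unit times $f_{m\alpha}\E^m$. Hence $H_{m\alpha}\cong R/(f_{m\alpha})$.
\end{example}

\subsection{The classical limit}\label{classical}
The action \eqref{action} preserves $\cO[\Z\Phi]\otimes_\cO\U^+_\cO$, so $d_\nu\in\cO[\Z\Phi]$. Reducing modulo $\hbar$ and using Proposition \ref{flat}, we obtain a right action of $\U(\n)$ on $\bar N=\bar R\otimes\U(\n)$, where $\bar R=\C[\Z\Phi]$. It is given by
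\begin{equation}\label{barred}
x\act e_\beta=t^{-\beta}xe_\beta-(-1)^{|\beta||x|}t^\beta e_\beta x\qquad(\beta\in\Phi^+).
\end{equation}
Indeed, each of the two terms defines a right action of $\n$, and the two actions supercommute. So \eqref{barred} defines a right action, and on the generators $e_i$ it is the reduction of \eqref{action}.

Put $\bar H_\nu=\bar N_\nu/\sum_i\bar N_{\nu-\alpha_i}\act e_i$. Since the $e_i$ generate $\n$, all elements \eqref{barred} of degree $\nu$ vanish in $\bar H_\nu$. For $m\alpha\in\Sigma$, let $P_{m\alpha}(\nu)$ be the number of PBW monomials of degree $\nu$ with $m_\alpha\geqslant m$. If $\alpha$ is not isotropic, this number is $P(\nu-m\alpha)$.

\begin{lemma}\label{limit}
{\rm(i)} Up to a unit of $\bar R$, we have $\bar d_\nu=\prod_{\sigma\in\Sigma}\bar f_\sigma^{\,P_\sigma(\nu)}$.

{\rm(ii)} Let $\bar R\to L$ be a homomorphism to a field. Then $L\otimes_{\bar R}\bar H_\nu$ is spanned by the PBW monomials in those $e_\beta$, $\beta\in\Phi^+$, for which $t^{2\beta}=1$ in $L$.
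\end{lemma}

\begin{proof}
Use the PBW filtration, in which every $e_\beta$ with $\beta\in\Phi^+$ has length one. The associated graded algebra is supercommutative. So for a monomial $x$, formula \eqref{barred} gives
\[
x\act e_\beta\equiv(t^{-\beta}-t^\beta)\,xe_\beta\quad\text{modulo shorter monomials}.
\]
Thus a monomial containing a factor $e_\beta$ with $t^{2\beta}\neq1$ is a combination of shorter ones in $L\otimes_{\bar R}\bar H_\nu$. This proves (ii).

The same congruence shows that $u\mapsto1\act u$ is triangular, with diagonal entry $\prod_j(t^{-\beta_j}-t^{\beta_j})$ at $e_{\beta_1}\cdots e_{\beta_l}$. Up to a unit, a factor $e_\alpha^m$ with $\alpha\in\Pred$ contributes $\bar f_\alpha\bar f_{2\alpha}\cdots\bar f_{m\alpha}$ to this entry. For odd non-isotropic $\alpha$, this uses $e_\alpha^2=e_{2\alpha}$ and $t^{4\alpha}-1=(t^{2\alpha}-1)(t^{2\alpha}+1)$. Multiplying the diagonal entries gives (i).
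\end{proof}

\subsection{Singular vectors in codimension one}
If $\alpha$ is a primitive element of a lattice and $c$ is a non-zero scalar, then $t^\alpha-c$ is prime in the group algebra of that lattice. We first show that no other primes divide $d_\nu$.

\begin{lemma}\label{factor}
Up to a unit of $\cO[\Z\Phi]$, the element $d_\nu$ is a product of primes $t^\alpha-c$ with $\alpha\in\Pred$ and $c\in\cO^\times$. In particular, $d_\nu\neq0$.
\end{lemma}

\begin{proof}
Subsections \ref{universal} and \ref{classical} apply equally to $\widetilde\U$, with $Q$ in place of $\Z\Phi$, and the determinant for $\U$ is the image of the one for $\widetilde\U$. By Lemma \ref{roots}(i), we may therefore work in $k[Q]$.

Lemma \ref{limit}(i) gives $\bar d_\nu\neq0$. By (C2) and Lemma \ref{rotation}, each prime factor of $d_\nu$ divides $t^{2\mu}-q^{(\mu,\mu)}$ for some $\mu>0$. It can thus be written $t^\alpha-c$ with $\alpha>0$ primitive and $c\in\cO^\times$. So $d_\nu=a\,t^\eta\prod(t^\alpha-c)$, and $a\in\cO^\times$ because $d_\nu\in\cO[Q]$ and $\bar d_\nu\neq0$. Each $t^\alpha-\bar c$ divides $\bar d_\nu$, so $\alpha\in\Pred$ by Lemma \ref{limit}(i).
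\end{proof}

\begin{proposition}\label{key}
Let $p$ be a prime element of $R$ and let $\nu>0$. Then $(H_\nu)_p\neq0$ if and only if $\nu\in\Sigma$ and $p\mid f_\nu$. In that case $(C_\nu)_p=(H_\nu)_p\cong\kappa(p)$.
\end{proposition}

\begin{proof}
Suppose that $(H_\nu)_p\neq0$. Then $p\mid d_\nu$ by (C1), so we may take $p=t^\alpha-c$ as in Lemma \ref{factor}. The module $H_\nu$ is the cokernel of a matrix over $\cO[\Z\Phi]$, whose rank modulo $(p,\hbar)$ is at most its rank modulo $p$. Hence
\[
0<\dim\kappa(p)\otimes_RH_\nu\leqslant\dim\kappa(\bar p)\otimes_{\bar R}\bar H_\nu .
\]
By Lemma \ref{roots}(i), we have $t^{2\beta}\neq1$ in $\kappa(\bar p)$ for all positive roots $\beta\neq\alpha,2\alpha$. So Lemma \ref{limit}(ii) shows that $\nu=m\alpha\in\Sigma$ and that $e_\alpha^m$ is a basis of $\kappa(\bar p)\otimes_{\bar R}\bar H_\nu$. In this space
\[
0=e_\alpha^{m-1}\act e_\alpha=\big(\bar c^{\,-1}-(-1)^{(m-1)|\alpha|}\bar c\big)e_\alpha^m ,
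\]
so $\bar c^{\,2}=(-1)^{(m-1)|\alpha|}$. By Lemma \ref{rotation}, $c^2q^{-m(\alpha,\alpha)}$ is an $m$-th root of unity, and it therefore equals its reduction $\bar c^{\,2}$. This says that $p\mid f_\nu$.

The module $(H_\nu)_p$ is cyclic by Nakayama's lemma, and the square-free element $t^{2\nu}-q^{(\nu,\nu)}$ kills it. Thus $(H_\nu)_p\cong\kappa(p)$. Since $p$ divides no other $f_\sigma$, what we have proved gives $(H_\mu)_p=0$ for all $\mu\neq\nu$. By (C2), $C_p$ is generated in degree $\nu$, and so $(C_\nu)_p=(H_\nu)_p$. By (C1), it follows that
\begin{equation}\label{bound}
(H_\nu)_p\neq0\quad\Longrightarrow\quad\ord_pd_\eta\leqslant P(\eta-\nu)\ \text{ for all }\eta .
\end{equation}

Conversely, let $\nu=m\alpha\in\Sigma$ and let $p=t^\alpha-c$ divide $f_\nu$. Put $J=\{j\mid1\leqslant j<m,\ \bar p\text{ divides }\bar f_{j\alpha}\}$, which is empty if $\alpha$ is isotropic. Lemmas \ref{factor} and \ref{limit}(i) give
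\begin{equation}\label{count}
\sum_{p'}\ord_{p'}d_\nu=\ord_{\bar p}\bar d_\nu=1+\sum_{j\in J}P(\nu-j\alpha),
\end{equation}
where $p'$ runs over the prime factors $t^\alpha-c'$ of $d_\nu$ with reduction $\bar p$. By (C2) and the first part, each $p'$ satisfies $(H_{j\alpha})_{p'}\neq0$ and $p'\mid f_{j\alpha}$ for some $j\in J\cup\{m\}$. At most one $p'$ belongs to a given $j$, because $\bar f_{j\alpha}$ is square-free. By \eqref{bound}, those with $j\in J$ contribute at most $\sum_{j\in J}P(\nu-j\alpha)$ to \eqref{count}. So some $p'$ belongs to $j=m$. Then $p'=p$, and $(H_\nu)_p\neq0$.
\end{proof}

\section{Harish-Chandra homomorphism of quantum superalgebras}\label{main}

\subsection{The Harish-Chandra homomorphism}
From now on we transfer the values of $\HC$, the subspace $\Usup$ and the maps $\gamma_\lambda$ to $R$ by $\K_\mu\mapsto t^\mu$. If $z\in\U_0$ and $h=\gamma_{-\rho}\pi(z)$, then, after any extension of scalars,
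\begin{equation}\label{scalar}
z\tau=\gamma_{-\nu}(h)\,\tau\qquad\text{for every singular vector $\tau$ of depth $\nu$.}
\end{equation}

Fix a homogeneous basis $B$ of $\U^+$ containing $1$, and write $\hgt b$ for the height of the degree of $b\in B$. Each $u\in\U$ is uniquely a finite sum $\sum_{b\in B}u_b\,b$ with $u_b\in\U^-\U^0$. Since $d_\nu\neq0$, each $b\in B$ of degree $\nu$ has a dual vector $\psi_b\in\operatorname{Frac}(R)\otimes_RM_\nu$, such that
\[
b'\psi_b=\delta_{bb'}v\qquad\text{for all }b'\in B\text{ with }\hgt b'\geqslant\hgt b .
\]
(If such a $b'$ does not have degree $\nu$, it kills $M_\nu$.) Put $M_{<\ell}=\bigoplus_{\hgt\nu<\ell}M_\nu$.

\begin{lemma}\label{faithful}
If $u\in\U$ kills $M_{<\ell}$, then $u_b=0$ for $\hgt b<\ell$, and $u\psi_b=u_bv\in M$ for $\hgt b=\ell$. In particular, $M$ is a faithful $\U$-module.
\end{lemma}

\begin{proof}
We have $u\psi_b=u_bv$ whenever $u_{b'}=0$ for all $b'$ of height less than $\hgt b$. Moreover, $u_bv=0$ implies $u_b=0$. Now use induction on $\hgt b$.
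\end{proof}

\begin{lemma}\label{injective}
The center lies in $\U_0$, and $z\in\cZ(\U)$ acts on $M$ as the scalar $\HC(z)$. Hence $\HC$ is an injective algebra homomorphism.
\end{lemma}

\begin{proof}
The center is $Q$-graded. If $z$ is central of degree $-\nu\neq0$, then $zv$ is a singular vector of depth $\nu$. It vanishes, because either $M_\nu=0$, or $\nu>0$ and $d_\nu\neq0$. So $zM=0$, and $z=0$ by Lemma \ref{faithful}. If $z$ is central of degree zero, it acts as $\HC(z)$ on $v$ by \eqref{scalar}, and hence on $M$. Injectivity follows from Lemma \ref{faithful}.
\end{proof}

\subsection{Description of the image}
The conditions that define $\Usup$ can all be written in one form.

\begin{lemma}\label{divisible}
An element $h\in R$ lies in $\Usup$ if and only if $f_\nu$ divides $h-\gamma_{-\nu}(h)$ for every $\nu\in\Sigma$.
\end{lemma}

\begin{proof}
Write $h=\sum a_\mu t^\mu$, $\nu=m\alpha$ and $\epsilon=(-1)^{(m-1)|\alpha|}$. Divisibility by $f_\nu$ is tested on each coset of $2\Z\alpha$ by substituting $\epsilon q^{m(\alpha,\alpha)}$ for $t^{2\alpha}$. So it is equivalent to
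\begin{equation}\label{coset}
\sum_{j\in\Z}a_{\mu+2j\alpha}\,\epsilon^j\big(q^{jm(\alpha,\alpha)}-q^{-jm(\alpha,\alpha)-m(\mu,\alpha)}\big)=0\qquad\text{for all }\mu\in\Z\Phi .
\end{equation}

Let $\alpha$ be non-isotropic. With $X=q^{m(\alpha,\alpha)/2}$ and $l=\langle\mu,\alpha\rangle\in\Z$, the bracket is $X^{2j}-X^{-2j-l}$. The sign $\epsilon$ is $1$ for even $\alpha$, and takes each of the values $\pm1$ infinitely often for odd $\alpha$. So \eqref{coset} holds for all $m$ if and only if it is an identity of Laurent polynomials in $X$ for each such sign. Comparing coefficients, this means that for all $\mu$,
\[
a_\mu=0\quad\text{if $l$ is odd},\qquad a_\mu=\epsilon^{l/2}a_{s_\alpha\mu}\quad\text{if $l$ is even}.
\]
Let $\beta$ be the even root among $\alpha$ and $2\alpha$, and note that $\langle\mu,2\alpha\rangle=l/2$. The condition says that $h$ is $s_\beta$-invariant and that $\langle\mu,\beta\rangle$ is even whenever $a_\mu\neq0$. Taken over all non-isotropic $\alpha$, it says that $h$ is $W$-invariant and supported on $2\Lambda$.

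Let $\alpha$ be isotropic. Then \eqref{coset} says that $\sum_ja_{\mu+2j\alpha}=0$ whenever $(\mu,\alpha)\neq0$. By Lemma \ref{roots}(ii), at most one of the two cosets of $2\Z\alpha$ in $\mu+\Z\alpha$ meets $2\Lambda$. For $h$ supported on $2\Lambda$, we thus recover the last condition in the definition of $\Usup$.
\end{proof}

\begin{lemma}\label{contained}
The image of $\HC$ lies in $\Usup$.
\end{lemma}

\begin{proof}
Let $h=\HC(z)$, let $\nu\in\Sigma$, and let $p$ be a prime factor of $f_\nu$. By Proposition \ref{key}, the module $\kappa(p)\otimes_RM$ has a non-zero singular vector of depth $\nu$. On it $z$ acts as $h$ by Lemma \ref{injective}, and as $\gamma_{-\nu}(h)$ by \eqref{scalar}. So $p$ divides $h-\gamma_{-\nu}(h)$. Since $f_\nu$ is square-free, Lemma \ref{divisible} applies.
\end{proof}

\subsection{Proof of Theorem A}
One estimate is needed to stop the recursion. Define a homomorphism $\xi\colon\Z\Phi\to\Z$ by $\xi=\hgt$ if $\g\neq A(n,n)$. For $A(n,n)$, put $\xi(\alpha_i)=1,0,-1$ according as $i<s$, $i=s$, $i>s$; this is allowed because $\xi(\theta)=0$. Write $\tau\in M_\nu$ as $\sum_\mu t^\mu\tau^{(\mu)}$, where the $\tau^{(\mu)}$ are $k$-valued functionals on $\U^+_\nu$. Set
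\[
\|\tau\|=\max\{\pm\xi(\mu)\mid\tau^{(\mu)}\neq0\}.
\]
This is a non-negative integer if $\tau\neq0$, and we put $\|0\|=-\infty$.

\begin{lemma}\label{degree}
If $\hgt\nu$ is large enough, then $\|\tau\|+1\leqslant\max_i\|\E_i\tau\|$ for all $\tau\in M_\nu$.
\end{lemma}

\begin{proof}
For large $\hgt\nu$ we have
\begin{equation}\label{ends}
\U^+_\nu=\sum_{\xi(\alpha_i)=1}\E_i\U^+_{\nu-\alpha_i}+\sum_{\xi(\alpha_i)=-1}\U^+_{\nu-\alpha_i}\E_i ,
\end{equation}
and the same holds with $-\xi$ in place of $\xi$. This is clear when $\xi=\hgt$. For $A(n,n)$, Proposition \ref{flat} and Nakayama's lemma reduce it to the same statement in $\U(\n)$. The even part of $\n$ is the sum of two blocks, generated by the $e_i$ with $\xi(\alpha_i)=1$ and with $\xi(\alpha_i)=-1$. Order the root vectors with the first block first, the odd ones next, and the second block last. All but finitely many PBW monomials then begin in the first block or end in the second, which proves \eqref{ends}. For $-\xi$, exchange the blocks.

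Let $\tau\neq0$. Changing the sign of $\xi$ if necessary, choose $\mu$ with $\tau^{(\mu)}\neq0$ and $\xi(\mu)=\|\tau\|$. By \eqref{action}, there are $c,c'\in k^\times$, depending on $i$ and $\nu$, with
\[
(\E_i\tau)(x)=c\,t^{\alpha_i}\tau(\E_ix)+c'\,t^{-\alpha_i}\tau(x\E_i).
\]
By \eqref{ends}, $\tau^{(\mu)}$ is non-zero on some $\E_ix$ with $\xi(\alpha_i)=1$, or on some $x\E_i$ with $\xi(\alpha_i)=-1$. In either case one of the two terms above contains a monomial of $\xi$-degree $\|\tau\|+1$, and the other has $\xi$-degree at most $\|\tau\|-1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemmas \ref{injective} and \ref{contained}, it remains to show that each $h\in\Usup$ lies in the image. By induction on $\hgt b$, we choose $z_b\in\U^-\U^0$ of degree opposite to that of $b$, in such a way that
\[
z^{(\ell)}=\sum_{\hgt b<\ell}z_b\,b\in\U_0\quad\text{acts on $M_{<\ell}$ as the scalar $h$.}
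\]
For $b=1$, take $z_b=\gamma_\rho(h)\in\U^0$. Suppose that $z^{(\ell)}$ has been found, where $\ell\geqslant1$. For $b\in B$ of degree $\nu$ and height $\ell$, put
\[
\tau_b=(h-z^{(\ell)})\psi_b\in\operatorname{Frac}(R)\otimes_RM_\nu .
\]
If $\tau_b\in M_\nu$, we can define $z_b$ by $z_bv=\tau_b$. Then $z^{(\ell+1)}\psi_b=h\psi_b$ for all $b$ of height $\ell$, and the action on $M_{<\ell}$ is unchanged, so the induction continues.

\smallskip
\noindent\textit{Step 1: the vectors $\E_i\tau_b$ have no poles.}
The element $u=[\E_i,z^{(\ell)}]$ kills $M_{<\ell}$, and $h-z^{(\ell)}$ kills $\E_i\psi_b$. By Lemma \ref{faithful},
\begin{equation}\label{derivative}
\E_i\tau_b=-u\psi_b=-u_bv\in M .
\end{equation}

\smallskip
\noindent\textit{Step 2: $\tau_b$ has no poles.}
As $R$ is a unique factorization domain, it is enough to show that the functional $\tau_b$ has values in $R_p$ for each prime element $p$.

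If $(H_\nu)_p=0$, then the elements $x\act\E_i$ with $x\in N_{\nu-\alpha_i}$ span $(N_\nu)_p$. On them $\tau_b$ has values in $R$, by \eqref{derivative}.

Otherwise, Proposition \ref{key} gives $p\mid f_\nu$ and $(C_\nu)_p=(H_\nu)_p\cong\kappa(p)$. So the $R_p$-span of $1\act\U^+_\nu$ contains $pN_\nu$ and all the $x\act\E_i$. By its definition, $\psi_b$ has values in $R_p$ on this span. Hence $p\psi_b$ has values in $R_p$ on $N_\nu$, and it is singular modulo $p$. Now \eqref{scalar} and Lemma \ref{divisible} give
\[
p\tau_b=(h-z^{(\ell)})\,p\psi_b\equiv\big(h-\gamma_{-\nu}(h)\big)\,p\psi_b\equiv0\pmod p .
\]
Thus $\tau_b\in M_\nu$, and all the $z_b$ are defined.

\smallskip
\noindent\textit{Step 3: the recursion stops.}
For homogeneous $y\in\U^-$ and $b'\in B$ of opposite degrees,
\[
[\E_i,\,y\K_\mu b']=[\E_i,y]\K_\mu b'+y\K_\mu\big(\pm q^{-(\mu,\alpha_i)}\E_ib'-b'\E_i\big).
\]
The first term lies in $\U^-\U^0b'$. So in \eqref{derivative}, every $\K_\mu$ that occurs in $u_b$ already occurs in some $z_{b'}$ with $\hgt b'=\ell-1$. Put $D_\ell=\max_{\hgt b=\ell}\|z_bv\|$. We have shown that $\|\E_i\tau_b\|\leqslant D_{\ell-1}$, so Lemma \ref{degree} gives $D_\ell\leqslant D_{\ell-1}-1$ for all large $\ell$. Each $D_\ell$ is a non-negative integer or $-\infty$. Therefore $z_b=0$ for all $b$ of large height.

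\smallskip
The finite sum $z=\sum_bz_b\,b$ acts on $M$ as the scalar $h$. It is central because $M$ is faithful, and $\HC(z)=h$.
\end{proof}

\begin{remark}
The hypothesis $\g\neq A(1,1)$ enters through Lemma \ref{roots}(i). For $A(1,1)$, the odd roots $\alpha_2$ and $\alpha_1+\alpha_2+\alpha_3$ add up to $\theta$, so their binomials $f_\nu$ are no longer coprime. That case is also excluded in \cite{LWY}, and we make no claim about it.
\end{remark}

\end{document}
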